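\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bl}{\bm{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
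\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\poly}{poly}

\title[Learning polytopes with unknown normal fan]{Learning polytopes with fixed facet directions and unknown normal fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the reconstruction of a polytope in $\R^d$ with $n$ prescribed facet directions from $m$ noisy values of its support function. Dostert and Jochemko gave a convergent algorithm that needs the normal fan as input. We remove this requirement. For uniformly random directions our algorithm runs in time polynomial in all parameters, including the dimension, and has mean error $O(\kappa d\sqrt{n/m}\,\log^{3/2}m)$, where $\kappa$ is a condition number. The dependence on $n$ and $m$ is optimal up to the logarithm. For prescribed directions we obtain the rate $m^{-1/2}$ in Hausdorff distance without the fan and under a weaker hypothesis than theirs. For arbitrary directions we show that least-squares fitting is NP-hard.
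\end{abstract}

\maketitle

\section{Introduction}

In tomography and in tactile sensing an object is often observed only through the positions of some of its supporting hyperplanes. For a convex body $P\subset\R^d$ these positions are the values of the support function $h_P(\bu)=\max_{\bx\in P}\langle\bx,\bu\rangle$, and the task is to recover $P$ from data
\[
(\bu_j,y_j),\qquad y_j=h_P(\bu_j)+\varepsilon_j,\qquad j=1,\dots,m.
\]
Without further information on $P$, the number of measurements needed grows exponentially with $d$. It is therefore natural to consider parametric families.

Dostert and Jochemko~\cite{DJ} studied the family $\cK(V)$ of polytopes with facet directions in a given set $V=\{\bv_1,\dots,\bv_n\}$. It is a union of deformation cones $\cP(\Delta)$, one for each simplicial polytopal fan $\Delta$ with ray generators $V$. They showed that least-squares fitting within one cone is a convex quadratic program \cite[Theorem~3.1]{DJ}. They also proved convergence at rate $m^{-1/2}$, provided that a cone containing $P$ is known and that the directions are strongly concentrated near the $\bv_i$ \cite[Theorem~4.2]{DJ}. Their algorithm takes the list of maximal cones of $\Delta$ as input, and this list can be exponentially long. They left open how to select the deformation cone from the data \cite[Section~6]{DJ}.

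\subsubsection*{Main contributions}
We give two algorithms that do not need the fan.

Our main result, Theorem~\ref{thm:main}, concerns uniformly random directions and bounded measurements. We compute in polynomial time a polytope $\hat P\in\cK(V)$ with
\[
\E\int_{\Sph}|h_{\hat P}-h_P|\,d\nu\ \le\ C\kappa d\,\sqrt{\frac{n\log^3m}{m}},
\]
where $\nu$ is the uniform probability measure and $C$ is an absolute constant. For $\kappa$ one may take either a condition number of $V$ or the inverse radius of a known ball about the origin inside $P$. Neither this bound nor the running time involves the number of vertices of $P$ or the number of fans. The theorem also gives a bound in Hausdorff distance, and it extends to Gaussian noise. The factor $\sqrt{n/m}$ is necessary (Proposition~\ref{prop:lower}).

The algorithm grows a polytope from the inside. To each facet we attach a residual that can be estimated without bias. A positive residual certifies that the facet should be moved outwards, and the residuals add up to at least the deficit in a smoothed mean width, less a small error. Hence a safe move is available until the reconstruction is accurate.

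Theorem~\ref{thm:fixed} treats prescribed directions by linear programming. It applies whenever \cite[Theorem~4.2]{DJ} does. That theorem needs directions whose coordinates in the fan differ from those of $\bv_i$ by $O(n^{-2})$. We only need the $i$-th coordinate to exceed the sum of the others by a fixed factor, and this threshold is sharp. We obtain the rate $m^{-1/2}$ without knowing the fan. If the fan is known, a factor $n^{3/2}$ in their bound is replaced by $\sqrt d$.

As a consequence, for uniform directions a correct deformation cone is eventually selected. If $P$ is simple with $n$ facets, then the least-squares estimator over all of $\cK(V)$ is eventually found exactly in polynomial time (Corollary~\ref{cor:selection}). For arbitrary directions, computing it is NP-hard (Proposition~\ref{prop:hard}).

\subsubsection*{Related work}
To our knowledge, \cite{DJ} contains the best previous guarantees specific to $\cK(V)$. For general convex bodies, Gardner, Kiderlen and Milanfar~\cite{GKM} proved convergence of least squares, and Guntuboyina~\cite{Gun} found the minimax rate $m^{-2/(d+3)}$ in $L^2$; see also~\cite{KRG}. Kur and Putterman~\cite{KP} gave an estimator for convex regression that is efficient in fixed dimension. The methods of Soh and Chandrasekaran~\cite{SC}, of max-affine regression~\cite{GPGR}, and of Bhattacharyya, Kannan and Kumar~\cite{BKK} represent a polytope by its vertices. A cube already has exponentially many of these. Hardness results for other inverse problems in linear programming appear in~\cite{AG,BD}.

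Several of our tools are borrowed. The smoothing in Section~\ref{sec:smooth} is entropic smoothing~\cite{Nes}, and the resulting weights are maximum-entropy coordinates of the kind used by Arroyo and Ortiz~\cite{AO}. Estimating averages of a gradient through integration by parts is the idea behind Stein's identity, the integral formula for the Steiner point, and average derivative estimation~\cite{HS}. Our test is a betting test as in~\cite{WR}, and the random batch sizes are in the spirit of universal restart schedules~\cite{LSZ}. The linear programs use touching points as variables, following Gardner and Kiderlen~\cite{GK}. They relax equations to convex inequalities as in anchored regression~\cite{BR}, and they constrain sums of residuals as in~\cite{Due}.

\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} constructs the residuals and states the algorithms. Section~\ref{sec:convergence} contains the convergence theorems, and Section~\ref{sec:limits} the hardness result and lower bounds.

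\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Support vectors and fans}
Let $d\ge2$, and let $V=\{\bv_1,\dots,\bv_n\}$ consist of distinct unit vectors that positively span $\R^d$. We write $B$ for the Euclidean unit ball, $\one_I$ for the indicator vector of $I\subseteq[n]$, and $\one=\one_{[n]}$. The letter $C$ denotes absolute constants. For $\bh\in\R^n$ let
\[
P(\bh)=\{\bx\in\R^d:\langle\bv_i,\bx\rangle\le h_i\text{ for all }i\in[n]\},
\]
and let $\cK(V)$ be the family of non-empty sets of this form. If $P(\bh)\neq\emptyset$, then by linear programming duality
\begin{equation}\label{eq:dual}
h_{P(\bh)}(\bu)=\min\Big\{\langle\bl,\bh\rangle:\ \bl\ge0,\ \sum_i\lambda_i\bv_i=\bu\Big\}.
\end{equation}
Some minimizer is \textbf{basic}, meaning that the $\bv_i$ with $\lambda_i>0$ are linearly independent.

Throughout, $P\in\cK(V)$ is the unknown polytope and $\bh^*=(h_P(\bv_i))_{i\in[n]}$ is its \textbf{support vector}. For a simplicial polytopal fan $\Delta$ with ray generators $V$, the \textbf{deformation cone} $\cP(\Delta)$ consists of the polytopes whose normal fan coarsens $\Delta$. Their support vectors form a closed $n$-dimensional polyhedral cone, whose interior corresponds to the polytopes with normal fan $\Delta$. These cones cover $\cK(V)$; see \cite{McM} and \cite[Section~2.2]{DJ}.

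For the analysis we fix a fan $\Delta$ with $P\in\cP(\Delta)$. As in \cite{DJ}, let $[\bu]\in\R^n_{\ge0}$ be the vector of coefficients of $\bu$ with respect to the generators of a cone of $\Delta$ containing it. Then $h_P(\bu)=\langle[\bu],\bh^*\rangle$. So \eqref{eq:dual} gives
\begin{equation}\label{eq:tangent}
h_{P(\bh)}(\bu)-h_P(\bu)\le\langle[\bu],\bh-\bh^*\rangle
\end{equation}
for every non-empty $P(\bh)$, whatever its normal fan.

\subsection{Distances and condition numbers}
We use the mean and Hausdorff distances
\[
d_1(P,Q)=\int_{\Sph}|h_P-h_Q|\,d\nu,\qquad d_H(P,Q)=\max_{\Sph}|h_P-h_Q|.
\]
Put
\begin{gather*}
\kappa^\Delta=\max_{\bu\in\Sph}\|[\bu]\|_1,\qquad
\alpha^\Delta=\min_{i\in[n]}\int_{\Sph}[\bu]_i\,d\nu,\\
\kappa_V=\max\Big\{\|\bl\|_1:\ \bl\ge0\text{ basic},\ \Big\|\sum_i\lambda_i\bv_i\Big\|=1\Big\}.
\end{gather*}
Then $1\le\kappa^\Delta\le\kappa_V<\infty$ and $0<\alpha^\Delta\le\kappa^\Delta$. The constant $c^\Delta=\max_{\Sph}\|[\bu]\|_\infty$ used in \cite{DJ} satisfies $1\le c^\Delta$ and $\kappa^\Delta\le dc^\Delta$.

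\begin{lemma}\label{lem:dist}
Let $P(\bh)\ne\emptyset$ and $\|\bh-\bh^*\|_\infty\le r$. Then $d_H(P(\bh),P)\le\kappa_Vr$ and $d_H(P(\bh+r\one),P)\le2\kappa^\Delta r$.
\end{lemma}
\begin{proof}
For the first bound, restrict \eqref{eq:dual} to basic $\bl$. The second follows from $P\subseteq P(\bh+r\one)$ and \eqref{eq:tangent}.
\end{proof}

\begin{example}\label{ex:roots}
Let $V$ consist of the vectors $(\mathbf e_a-\mathbf e_b)/\sqrt2$, $a\neq b$, in the sum-zero hyperplane of $\R^{d+1}$. This configuration is used in \cite[Section~6]{DJ} to illustrate how many fans there can be. A basic $\bl$ is supported on a forest. If it represents a unit vector $\bu$, each of its at most $d$ non-zero entries has the form $\sqrt2\,|\sum_{a\in S}u_a|\le\|\bu\|_1/\sqrt2\le\sqrt d$. Hence $\kappa_V\le d^{3/2}$.
\end{example}

\section{Structural results}\label{sec:structure}

\subsection{Smoothed coordinates}\label{sec:smooth}
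Fix $\kappa\ge\kappa^\Delta$ and $s>0$, and put $\rho=1/(2\kappa)$. We adopt the conventions $\bv_0=\mathbf 0$ and $h_0=0$. By the definition of $\kappa^\Delta$,
\begin{equation}\label{eq:ball}
\kappa^{-1}B\subseteq\conv\{\bv_0,\dots,\bv_n\}.
\end{equation}
For $\bh\in\R^n$ and $\|\bz\|<1/\kappa$ define
\[
\varphi_\bh(\bx)=s\log\sum_{i=0}^ne^{(\langle\bv_i,\bx\rangle-h_i)/s},\qquad
F_\bh(\bz)=\max_{\bx\in\R^d}\big(\langle\bz,\bx\rangle-\varphi_\bh(\bx)\big).
\]
The function $F_\bh$ replaces the support function of $P(\bh)$. It is defined even if $P(\bh)$ is empty.

By \eqref{eq:ball} we have $\varphi_\bh(\bx)\ge\|\bx\|/\kappa-\|\bh\|_\infty$. The Hessian of $\varphi_\bh$ is $1/s$ times the covariance matrix of a distribution with full support on $\{\bv_0,\dots,\bv_n\}$, so it is positive definite. Thus there is a unique maximizer $\bx(\bz)$, and it is smooth in $\bz$ by the inverse function theorem. The weights
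\begin{equation}\label{eq:p}
p_i(\bz)=\exp\big((\langle\bv_i,\bx(\bz)\rangle-h_i-\varphi_\bh(\bx(\bz)))/s\big),\qquad 0\le i\le n,
\end{equation}
satisfy $\sum_{i=0}^np_i=1$ and $\sum_{i=0}^np_i\bv_i=\bz$. Set
\[
S=\sum_{i=0}^np_i(\bv_i-\bz)(\bv_i-\bz)^{\mathsf T},\qquad
\ell_i=p_i\,(\bv_i-\bz)^{\mathsf T}S^{-1}(\bv_i-\bz).
\]

\begin{lemma}\label{lem:smooth}
For all $\bh\in\R^n$ and $\bz\in\rho B$ the following hold.
\begin{itemize}
\item[(i)] $F_\bh(\bz)\le\langle\bl,\bh\rangle$ whenever $\bl\ge0$, $\|\bl\|_1\le1$ and $\sum_i\lambda_i\bv_i=\bz$.
\item[(ii)] $\sum_ip_ih_i\le F_\bh(\bz)+s\log(n+1)$.
\item[(iii)] $F_\bh(\bz)$ is non-decreasing in $\bh$, and for $I\subseteq[n]$,
\[
\frac s2\sum_{i\in I}p_i\le F_{\bh+s\one_I}(\bz)-F_\bh(\bz)\le s.
\]
\item[(iv)] $\langle\nabla p_i,\bv_i-\bz\rangle=\ell_i\in[0,1]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $\varphi_\bh(\bx)\ge\max_{0\le i\le n}(\langle\bv_i,\bx\rangle-h_i)\ge\langle\bz,\bx\rangle-\langle\bl,\bh\rangle$.

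(ii) By \eqref{eq:p}, $s\sum_{i=0}^np_i\log p_i=F_\bh(\bz)-\sum_ip_ih_i$. The entropy of $(p_i)$ is at most $\log(n+1)$.

(iii) Monotonicity is clear, and the upper bound follows from $\varphi_{\bh+s\one_I}\ge\varphi_\bh-s$. For the lower bound, note that at the point $\bx(\bz)$
\[
\varphi_{\bh+s\one_I}-\varphi_\bh=s\log\Big(1-(1-e^{-1})\sum_{i\in I}p_i\Big)\le-\frac s2\sum_{i\in I}p_i.
\]

(iv) The Jacobian of $\bx(\bz)$ is $sS^{-1}$, so \eqref{eq:p} gives $\nabla p_i=p_iS^{-1}(\bv_i-\bz)$. Finally, $\ell_i\le1$ because $S\succeq p_i(\bv_i-\bz)(\bv_i-\bz)^{\mathsf T}$.
\end{proof}

\subsection{Facet residuals}
A \textbf{uniform measurement} of $P$ is a random pair $(\bu,y)$ with
\[
\bu\sim\nu,\qquad \E[y\mid\bu]=h_P(\bu),\qquad |y|\le1.
\]
The last condition is a normalization of scale, and it implies $P\subseteq B$. For Gaussian noise see Remark~\ref{rem:gauss}.

Given such a pair, draw $\xi$ uniformly from $[0,1]$ and put $\bz=\rho\xi^{1/d}\bu$. Then $\bz$ is uniform in $\rho B$ and $\E[\|\bz\|y\mid\bz]=h_P(\bz)$. The weight $\omega(\bz)=(1-\|\bz\|^d/\rho^d)^2=(1-\xi)^2$ vanishes on the boundary of $\rho B$ and satisfies
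\begin{equation}\label{eq:omega}
\|\nabla\omega\|\le\frac{2d}{\rho}\sqrt\omega,\qquad \E\,\omega=\frac13,\qquad \E[\omega\|\bz\|]\ge\rho\,\E[\xi(1-\xi)^2]=\frac1{24\kappa}.
\end{equation}
For $i\in[n]$ we define the \textbf{residual} $X_i$ of the measurement at $\bh$ by
\[
X_i=\frac{\|\bz\|\,y\,\psi_i(\bz)-h_i\,\omega(\bz)p_i(\bz)}{12d},\qquad
\psi_i=(d+1)\omega p_i-\omega\ell_i-p_i\langle\nabla\omega,\bv_i-\bz\rangle.
\]
It can be computed without knowing $\Delta$. Put
\[
\mu_i=\E X_i,\qquad a_i=\E[\omega p_i],\qquad \Gamma(\bh)=\E\big[\omega(\bz)\big(h_P(\bz)-F_\bh(\bz)\big)\big].
\]
These numbers are the same for all uniform measurements of $P$, and $\sum_ia_i\le1$. The \textbf{gap} $\Gamma(\bh)$ is a smoothed difference of mean widths.

\begin{proposition}\label{prop:residual}
For all $\bh\in[-2,2]^n$:
\begin{itemize}
\item[(i)] $12d\,\mu_i\le a_i(h_i^*-h_i)$ for all $i\in[n]$;
\item[(ii)] $12d\sum_{i=1}^n\mu_i\ge\Gamma(\bh)-s\log(n+1)$;
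\item[(iii)] $|X_i|\le1/2$ and $\E X_i^2\le a_i/2$ for all $i\in[n]$.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:smooth}(iv), $\psi_i=\omega p_i-\dv(\omega p_i(\bv_i-\bz))$. The function $h_P$ is Lipschitz. Almost everywhere we have $\nabla h_P(\bz)\in P$ and $\langle\nabla h_P(\bz),\bz\rangle=h_P(\bz)$. Integration by parts over $\rho B$ produces no boundary term, so
\[
\E[h_P\psi_i]=\E\big[\omega p_i\big(h_P+\langle\nabla h_P,\bv_i-\bz\rangle\big)\big]=\E[\omega p_i\langle\nabla h_P,\bv_i\rangle].
\]
Therefore
\[
12d\,\mu_i=\E\big[\omega p_i\big(\langle\nabla h_P,\bv_i\rangle-h_i\big)\big].
\]
Since $\nabla h_P\in P$, this gives (i). Summing over $i$ and using $\sum_ip_i\bv_i=\bz$, we get $12d\sum_i\mu_i=\E[\omega(h_P-\sum_ip_ih_i)]$. Now (ii) follows from Lemma~\ref{lem:smooth}(ii).

For (iii) we use \eqref{eq:omega}, $\rho\le1/2$ and $\|\bv_i-\bz\|\le3/2$ to obtain
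\[
12d\,|X_i|\le\Big(\frac{d+1}2+3d+2\Big)\sqrt\omega\,p_i+\rho\omega\ell_i\le5d\sqrt\omega\,p_i+\rho\omega\ell_i\le6d.
\]
Since $0\le \ell_i\le1$, a second integration by parts gives
\[
\E[\omega^2\ell_i^2]\le\E[\omega^2\ell_i]=\E\big[p_i\big(d\omega^2-2\omega\langle\nabla\omega,\bv_i-\bz\rangle\big)\big]\le(d+6d/\rho)\,a_i.
\]
Hence $144d^2\,\E X_i^2\le50d^2a_i+2\rho^2(d+6d/\rho)a_i\le72d^2a_i$.
\end{proof}

\subsection{Algorithms and complexity}
Algorithm~\ref{alg:grow} receives uniform measurements and a number $\kappa$ for which one of the following is known to hold:
\[
\text{(a)}\quad\kappa\ge\kappa_V,\qquad\qquad\text{(b)}\quad\kappa^{-1}B\subseteq P.
\]
Case (a) allows every $P\in\cK(V)$ inside $B$, including lower-dimensional ones. Case (b) allows every $V$. In both cases $\kappa\ge\kappa^\Delta$; in case (b) this follows from $\|[\bu]\|_1/\kappa\le\langle[\bu],\bh^*\rangle\le1$ for $\bu\in\Sph$. We set
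\begin{equation}\label{eq:param}
T=\Big\lfloor\frac{m}{5\log m}\Big\rfloor,\qquad s=d\sqrt{\frac nT},\qquad\text{and assume } T\ge\kappa^2d^2n.
\end{equation}
Thus $m^{-1/2}\le s\le1/\kappa$, and $n+1$, $d$ and $\kappa$ are at most $m$.

\begin{algorithm}[ht]
\caption{Reconstruction from uniform measurements}\label{alg:grow}
\begin{algorithmic}[1]
\STATE $\bh\leftarrow-\one$ in case (a), and $\bh\leftarrow\kappa^{-1}\one$ in case (b)
\FOR{$T$ rounds}
\STATE draw $b\in[T]$ with $\PP(b\ge k)=1/k$ for $k\in[T]$
\STATE take the next $b$ unused measurements; leave the loop if fewer remain
\STATE compute their residuals $X_{i1},\dots,X_{ib}$ at $\bh$, for all $i\in[n]$
\STATE $I\leftarrow\{i\in[n]:\ h_i<1\text{ and }\max_{q\in[m]}\prod_{j=1}^b(1+X_{ij}/q)\ge m^4\}$
\STATE $\bh\leftarrow\bh+s\one_I$
\ENDFOR
\STATE $t\leftarrow\min\{t'\ge0:P(\bh+t'\one)\ne\emptyset\}$
\RETURN $\hat P=P(\bh+t\one)$
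\end{algorithmic}
\end{algorithm}

Whatever the data, $\bh$ stays in $[-1,2]^n$ and $t\le1$. Taking $\bl=[\bu]$ in \eqref{eq:dual} then shows that $\hat P\subseteq3\kappa B$.

The comparison in line 6 need not be exact. We will only use that it succeeds if the maximum is at least $m^4$ and fails if the maximum is below $m^4/2$.

\begin{proposition}\label{prop:time}
With this tolerance, Algorithm~\ref{alg:grow} needs $\poly(m)$ operations on numbers with $\poly(m)$ bits, and one linear program in $d+1$ variables with $n+1$ constraints. The polynomials are independent of $n$, $d$ and $\kappa$.
\end{proposition}
\begin{proof}
The linear program is line 9. Comparing the objective at $\bx(\bz)$ and at $\mathbf0$ gives $\|\bx(\bz)\|\le R_0:=2\kappa(4+\log(n+1))$. On $R_0B$, each of the $n+1$ summands in $\varphi_\bh$ is at least a fraction $e^{-(2R_0+4)/s}/(n+1)\ge2^{-\poly(m)}$ of their sum. By \eqref{eq:ball}, all eigenvalues of the Hessian of $\varphi_\bh$ on $R_0B$, and all those of $S$, are therefore at least $2^{-\poly(m)}$. So the ellipsoid method~\cite{GLS} finds $\bx(\bz)$ in polynomial time, accurately enough to determine each $X_{ij}$ to within $2^{-m}$. The factors in line 6 lie in $[1/2,3/2]$, so it suffices to compare the computed products with $3m^4/4$.
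\end{proof}

Algorithm~\ref{alg:lp} is for prescribed directions. It receives a variance bound $\gamma>0$, a failure probability $\eta\in(0,1)$, a number $\theta\in[0,1)$, and a list $J_1,\dots,J_N$ of subsets of $[m]$ chosen without reference to $\by=(y_j)$. Put $\tau_l=\sqrt{2\gamma\log(4l^2/\eta)}$. Let $\cC$ be the set of all $\bh\in\R^n$ for which there are points $\bx_1,\dots,\bx_m\in P(\bh)$ with
\[
\sum_{j\in J_l}\big(\langle\bu_j,\bx_j\rangle-y_j\big)\ge-\tau_l\sqrt{|J_l|}\qquad\text{for all }l\in[N].
\]
These are $mn+N$ linear inequalities in the $n+md$ coordinates of $\bh,\bx_1,\dots,\bx_m$.

\begin{algorithm}[ht]
\caption{Reconstruction from prescribed directions}\label{alg:lp}
\begin{algorithmic}[1]
\STATE $R\leftarrow2(\|\by\|_\infty+\tau_N)/(1-\theta)$, \ $M\leftarrow2R$
\STATE $\cC'\leftarrow\cC\cap[-R,R]^n$; return $\hat\bh=\mathbf0$ if this set is empty
\WHILE{$M>\tau_1/\sqrt m$}
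\STATE $g_i\leftarrow\min\{h_i:\bh\in\cC'\}$ for all $i\in[n]$
\STATE $\cC''\leftarrow\{\bh\in\cC':\bh\le\bg+\frac{1+\theta}2M\one\}$; leave the loop if this set is empty
\STATE $\cC'\leftarrow\cC''$, \ $M\leftarrow\frac{1+\theta}2M$
\ENDWHILE
\RETURN any $\hat\bh\in\cC'$
\end{algorithmic}
\end{algorithm}

The algorithm solves $O\big(n(1-\theta)^{-1}\log(R\sqrt m/\tau_1)\big)$ linear programs, and $P(\hat\bh)$ is never empty.

\section{Convergence}\label{sec:convergence}

\subsection{Uniform directions}

\begin{theorem}\label{thm:main}
Let $m$ independent uniform measurements of $P\in\cK(V)$ be given. Suppose that \textup{(a)} or \textup{(b)} holds, and that $m$ satisfies \eqref{eq:param}. Then Algorithm~\ref{alg:grow} returns in polynomial time a polytope $\hat P\in\cK(V)$ with
\[
\E\,d_1(\hat P,P)\le C\kappa d\sqrt{\frac{n\log^3m}m},\qquad
\E\,d_H(\hat P,P)\le C\,\frac{\kappa^2d}{\alpha^\Delta}\sqrt{\frac{n\log^3m}m}.
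\]
\end{theorem}

If $m\ge3$ is too small for \eqref{eq:param}, the first bound holds trivially for $\hat P=\{\mathbf0\}$. Thus mean error $\epsilon$ is reached with $\kappa^2d^2n/\epsilon^2$ measurements, up to logarithmic factors. For instance, the polytopes of Example~\ref{ex:roots} are learned in $d_1$ with $\poly(d,1/\epsilon)$ measurements and time.

\begin{remark}\label{rem:gauss}
Suppose instead that $P\subseteq RB$ and that the errors $\varepsilon_j\sim\mathcal N(0,\sigma_j^2)$, $\sigma_j^2\le\gamma$, are independent of each other and of the directions. Put $Y=R+2\sqrt{\gamma\log m}$. With probability at least $1-2/m$, all $|\varepsilon_j|\le2\sqrt{\gamma\log m}$. Conditioned on this event, the errors are still independent and centered, so the pairs $(\bu_j,y_j/Y)$ are uniform measurements of $P/Y$. Off this event the output still lies in $3\kappa B$. Hence, if (a) or (b) holds for $P/Y$, the rescaled output satisfies both bounds with an additional factor $Y$.
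\end{remark}

We prepare the proof with two lemmata. The first concerns the comparison in line 6.

\begin{lemma}\label{lem:test}
Let $b\le m$, and let $Y_1,\dots,Y_b$ be independent with $|Y_j|\le1/2$, $\E Y_j=\mu\le a$ and $\E Y_j^2\le a/2$. Put $\Pi=\max_{q\in[m]}\prod_j(1+Y_j/q)$.
\begin{itemize}
\item[(i)] If $\mu\le0$, then $\PP(\Pi\ge m^4/2)\le2m^{-3}$.
\item[(ii)] If $\mu>0$ and $b\ge40a\mu^{-2}\log m$, then $\PP(\Pi\ge m^4)\ge1/2$.
\end{itemize}
\end{lemma}
\begin{proof}
In (i), each of the $m$ products is positive with mean at most $1$, and Markov's inequality applies.

In (ii), take $q=\lceil2a/\mu\rceil$. Since $2\le2a/\mu\le b$, we have $q\le m$ and $q\le4a/\mu$. The inequality $(1+x)^{-1}\le1-x+2x^2$ for $|x|\le1/2$ gives
\[
\E(1+Y_j/q)^{-1}\le1-\frac\mu q+\frac a{q^2}\le1-\frac\mu{2q}\le e^{-\mu^2/(8a)}.
\]
By Markov's inequality for the reciprocal of the product, $\PP(\Pi<m^4)\le m^4e^{-b\mu^2/(8a)}\le1/m$.
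\end{proof}

For the next lemma we extend the data by an infinite sequence of independent uniform measurements, so that all $T$ rounds are carried out.

\begin{lemma}\label{lem:gap}
The vector $\bh$ obtained after $T$ rounds satisfies $\E\,\Gamma(\bh)_+\le Cs\log m$.
\end{lemma}
\begin{proof}
Consider a round that leads from $\bh$ to $\bh'$, and condition on everything before it. Put $G=\Gamma(\bh)-s\log(n+1)$, and define $G'$ likewise.

Suppose that $\mu_i>0$. By Proposition~\ref{prop:residual}(i), $h_i<h_i^*\le1$ and $\mu_i\le a_i$. In particular $b_i:=40a_i\mu_i^{-2}\log m\ge1$. For every real $x\ge1$ we have $\PP(b\ge x)\ge\frac12(1/x-1/T)$. So Proposition~\ref{prop:residual}(iii) and Lemma~\ref{lem:test}(ii) give
\[
\PP(i\in I)\ge\frac14\Big(\frac{\mu_i^2}{40a_i\log m}-\frac1T\Big).
\]
By Lemma~\ref{lem:smooth}(iii), $\frac s2\sum_{i\in I}a_i\le G-G'\le s$. Taking expectations, the weights $a_i$ cancel in the main term:
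\[
\E[G-G']\ge\frac s8\Big(\frac{\sum_i(\mu_i)_+^2}{40\log m}-\frac1T\Big)\ge\frac s8\Big(\frac{G_+^2}K-\frac1T\Big),\qquad K=5760\,d^2n\log m.
\]
The last step uses Proposition~\ref{prop:residual}(ii) and the Cauchy--Schwarz inequality.

Let $G_0=\sqrt{2K/T}\ge s$. Put $Z=G$ if $G\ge G_0$ and $Z=0$ otherwise, and define $Z'$ likewise. If $G\ge G_0$, then $G'\ge0$ and so $Z'\le G'$. If $G<G_0$, then $Z'=0$. In both cases
\[
\E Z'\le Z-\beta Z^2,\qquad\beta=\frac s{16K}.
\]
Let $z_k\ge0$ be the unconditional mean of $Z$ after $k$ rounds. By Jensen's inequality, $z_{k+1}\le z_k-\beta z_k^2$. Thus $1/z_{k+1}\ge1/z_k+\beta$ as long as $z_{k+1}>0$, and $z_T\le1/(\beta T)$. After the last round, therefore,
\[
\E\,\Gamma(\bh)_+\le s\log(n+1)+G_0+\frac{16K}{sT}.
\]
Since $K/T=5760\,s^2\log m$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The running time is given by Proposition~\ref{prop:time}. We continue to work with the extended data.

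\emph{Step 1: a good event.} We have $\E b\le1+\log m$ and $\E e^{b/T}\le1+2\E b/T$. So the $T$ batch sizes add up to more than $m$ with probability at most $\exp(-m/T+2+2\log m)\le1/m$. If $h_i\ge h_i^*$ in some round, then $\mu_i\le0$ by Proposition~\ref{prop:residual}(i). By Lemma~\ref{lem:test}(i), the probability that such a coordinate is ever raised is at most $2Tn/m^3\le2/m$. The initial vector is at most $\bh^*$.

Hence, with probability at least $1-3/m$, only the given data are used and the final vector satisfies
\begin{equation}\label{eq:below}
\bh\le\bh^*+s\one.
\end{equation}
The complementary event contributes at most $12\kappa/m\le12\kappa s$ to either expected error, because $\hat P\subseteq3\kappa B$. From now on we work on the good event, and write $\Gamma=\Gamma(\bh)$ and $\hat\bh=\bh+t\one$.

\emph{Step 2: the shift $t$ is small.} For $\bx\in\R^d$ let $\tau=\max_{0\le i\le n}(\langle\bv_i,\bx\rangle-h_i)\ge0$. Then $\bx\in P(\bh+\tau\one)$, so $\tau\ge t$. For $\bz\in\rho B$ we have $\|[\bz]\|_1\le1/2$. Thus \eqref{eq:tangent} and \eqref{eq:below} give
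\[
\langle\bz,\bx\rangle-\varphi_\bh(\bx)\le h_P(\bz)+\frac{s+\tau}2-\tau\le h_P(\bz)+\frac{s-t}2.
\]
Maximizing over $\bx$ and averaging with weight $\omega$ shows that $\Gamma\ge(t-s)/6$. Using \eqref{eq:tangent} again, we get
\begin{equation}\label{eq:outer}
h_{\hat P}-h_P\le\kappa(s+t)\le\kappa(2s+6\Gamma_+)\qquad\text{on }\Sph.
\end{equation}

\emph{Step 3: the mean width of $\hat P$ is large.} We claim that for each $\bu\in\Sph$, problem \eqref{eq:dual} for $\hat\bh$ has a minimizer with $\|\bl\|_1\le2\kappa$. In case (a), take a basic minimizer. In case (b) we have $\hat\bh\ge\kappa^{-1}\one$ and $t=0$. So any minimizer satisfies $\|\bl\|_1/\kappa\le h_{\hat P}(\bu)\le1+\kappa s\le2$.

By the claim and Lemma~\ref{lem:smooth}(i) and (iii), $F_\bh\le F_{\hat\bh}\le h_{\hat P}$ on $\rho B$. Put $W=\int(h_P-h_{\hat P})\,d\nu$. Then $W\,\E[\omega\|\bz\|]\le\Gamma$, so $W\le24\kappa\Gamma_+$ by \eqref{eq:omega}. Together with \eqref{eq:outer}, this yields
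\[
d_1(\hat P,P)=W+2\int(h_{\hat P}-h_P)_+\,d\nu\le\kappa(4s+36\Gamma_+).
\]
Lemma~\ref{lem:gap} and $s\log m\le Cd\sqrt{n\log^3m/m}$ now prove the first bound.

\emph{Step 4: Hausdorff distance.} Let $\bw=\bh^*+(s+t)\one-\hat\bh$, which is non-negative by \eqref{eq:below}. Integrating \eqref{eq:tangent} for $\hat\bh$ gives
\[
\alpha^\Delta\|\bw\|_1\le W+\kappa(s+t)\le\kappa(2s+30\Gamma_+).
\]
With $\bl$ as in Step 3,
\[
h_P(\bu)-h_{\hat P}(\bu)\le\langle\bl,\bh^*-\hat\bh\rangle\le\langle\bl,\bw\rangle\le2\kappa\|\bw\|_1.
\]
The second bound follows from this, \eqref{eq:outer}, $\alpha^\Delta\le\kappa$ and Lemma~\ref{lem:gap}.
\end{proof}

\subsection{Prescribed directions}
We turn to the model of \cite[Theorem~4.2]{DJ}. The directions $\bu_j\in\Sph$ are deterministic, and the errors $\varepsilon_j\sim\mathcal N(0,\sigma_j^2)$ are independent with $\sigma_j^2\le\gamma$. Let
\[
D_\theta(i)=\Big\{\bu\in\Sph:\ \sum_{i'\ne i}[\bu]_{i'}\le\theta\,[\bu]_i\Big\}.
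\]
For $\theta>0$ this is a neighborhood of $\bv_i$ in the sphere.

\begin{theorem}\label{thm:fixed}
Let $0\le\theta<1$, $k>0$ and $L\in[N]$. Suppose that for every $i\in[n]$ there is an $l\le L$ such that $|J_l|\ge k$ and $\bu_j\in D_\theta(i)$ for all $j\in J_l$. Then, with probability at least $1-\eta$, the output of Algorithm~\ref{alg:lp} satisfies
\[
\|\hat\bh-\bh^*\|_\infty\le r:=\frac8{1-\theta}\sqrt{\frac{2\gamma\log(4L^2/\eta)}k}.
\]
In that case $d_H(P(\hat\bh),P)\le\kappa_Vr$ and $d_H(P(\hat\bh+r\one),P)\le2\kappa^\Delta r$.
\end{theorem}

The algorithm is not told $k$, $L$, or which sets in the list are the useful ones. The list can therefore be chosen without knowing $\Delta$.

\begin{corollary}\label{cor:lists}
Let $\theta=1/2$, and suppose that each $D_{1/2}(i)$ contains $\bu_j$ for at least $k$ indices $j$. The list can be chosen so that the following bounds hold, with absolute implied constants.
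\begin{itemize}
\item[(i)] If $\Delta$ is known: $N=n$ and $r=O(\sqrt{\gamma\log(n/\eta)/k})$.
\item[(ii)] If $\Delta$ is unknown: $N\le n^{(d+2)n}$ and $r=O(\sqrt{\gamma(dn\log n+\log(1/\eta))/k})$.
\item[(iii)] If $\Delta$ is unknown: $N\le n^d$ and $r=O(\sqrt{\gamma f(d\log n+\log(1/\eta))/k})$, where $f$ is the largest number of maximal cones of $\Delta$ that share a ray.
\end{itemize}
In each case, if $k/\log m\to\infty$ and we take $\eta=m^{-2}$, then $P(\hat\bh)\to P$ almost surely.
\end{corollary}
\begin{proof}
For (i), list the sets $\{j:\bu_j\in D_{1/2}(i)\}$.

For (ii), list these sets for all fans. The facets of the deformation cones lie in at most $\binom n{d+1}$ hyperplanes of $\R^n$, given by the linear relations among $d+1$ vectors of rank $d$ \cite[Proposition~2.2]{DJ}. Each cone contains a region of this arrangement, so there are at most $n^{(d+1)n}$ fans.

For (iii), take each basis contained in $V$ and each of its elements $\bv_i$. List the $j$ for which the coordinates $\bl$ of $\bu_j$ in this basis satisfy $\bl\ge0$ and $\sum_{i'\ne i}\lambda_{i'}\le\lambda_i/2$. For each $i$, some maximal cone of $\Delta$ containing $\bv_i$ yields a set of size at least $k/f$.

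The last assertion follows from the Borel--Cantelli lemma.
\end{proof}

The list in (ii) is exponentially long, while (iii) gives linear programs of polynomial size for fixed $d$.

\begin{remark}
We compare with \cite[Theorem~4.2]{DJ}. Its hypothesis is that, for some $t<1/2$ and $\delta>0$, each set $\{\bu:\|[\bu]-\mathbf e_i\|_\infty\le t\}$ contains at least $m(2.5nt+\delta)$ directions. These sets are disjoint, so $2.5nt+\delta\le1/n$ and $t<0.4/n^2$. Their unit vectors thus lie in $D_{1/2}(i)$, and Corollary~\ref{cor:lists} applies with $k=\delta m$.

Put $\epsilon=\sqrt{\gamma\log(2n/\eta)/(\delta m)}$. The parameter called $\lambda$ in that theorem is at least $(c^\Delta)^2/n$, so the Hausdorff bound stated there is at least $n^{3/2}d^{1/2}(c^\Delta)^3\epsilon$. For $P(\hat\bh+r\one)$ we obtain $O(d\,c^\Delta\epsilon)$ from (i), and $O(n^{1/2}d^{3/2}c^\Delta\epsilon)$ from (ii) without the fan. Since $d<n$, both orders are smaller. Unlike least squares, this estimator uses the values of $\gamma$, $\eta$ and $\delta$.
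\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By the Gaussian tail bound, with probability at least $1-\sum_l\eta/(2l^2)\ge1-\eta$ we have
\[
\Big|\sum_{j\in J_l}\varepsilon_j\Big|\le\tau_l\sqrt{|J_l|}\qquad\text{for all }l\in[N].
\]
Assume this. Choosing $\bx_j\in P$ with $\langle\bu_j,\bx_j\rangle=h_P(\bu_j)$ shows that $\bh^*\in\cC$.

Fix $i$, let $J$ be the set provided by the hypothesis, and put $\bw=\sum_{j\in J}[\bu_j]$. Then $\sum_{i'\ne i}w_{i'}\le\theta w_i$. Also $w_i\ge|J|/2$, because $\|[\bu_j]\|_1\ge1$. From
\[
|\langle\bw,\bh^*\rangle|=\Big|\sum_{j\in J}(y_j-\varepsilon_j)\Big|\le|J|(\|\by\|_\infty+\tau_N)
\]
we get $|h_i^*|\le\theta\|\bh^*\|_\infty+(1-\theta)R$. As $i$ is arbitrary, $\|\bh^*\|_\infty\le R$. So initially $\bh^*\in\cC'$.

For any $\bh\in\cC$, inequality \eqref{eq:tangent} gives
\[
\langle\bw,\bh-\bh^*\rangle\ge\sum_{j\in J}\big(h_{P(\bh)}(\bu_j)-y_j+\varepsilon_j\big)\ge-2\tau_L\sqrt{|J|}.
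\]
Dividing by $w_i$, we obtain
\begin{equation}\label{eq:contract}
h_i^*-h_i\le\theta\|\bh-\bh^*\|_\infty+\frac{4\tau_L}{\sqrt k}=\theta\|\bh-\bh^*\|_\infty+\frac{1-\theta}2\,r.
\end{equation}

By construction, $\cC'$ always has $\ell_\infty$-diameter at most $M$. Suppose that $\bh^*\in\cC'$ and $M>r$. Then the loop is entered, since $r>\tau_1/\sqrt m$. Applying \eqref{eq:contract} to the minimizers in line 4 gives $\bh^*\le\bg+\frac{1+\theta}2M\one$, that is, $\bh^*\in\cC''$. So the algorithm reaches a stage with $\bh^*\in\cC'$ and $M\le r$. All later sets are contained in this one, whence $\|\hat\bh-\bh^*\|_\infty\le r$. Lemma~\ref{lem:dist} gives the remaining claims.
\end{proof}

\subsection{Selecting the deformation cone}
There is also a list of polynomial length in all dimensions, the \textbf{list of caps}
\[
J_{(l-1)n+i}=\{j:\|\bu_j-\bv_i\|\le2^{-l}\},\qquad i\in[n],\ l\in[m].
\]
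It lets us extend the exact computation of the least-squares estimator in \cite[Theorem~3.1]{DJ} from one cone to all of $\cK(V)$.

\begin{corollary}\label{cor:selection}
Let $\bu_1,\bu_2,\dots$ be independent and uniform, and let the errors be Gaussian as above and independent of the directions. Run Algorithm~\ref{alg:lp} with the list of caps, $\theta=1/2$ and $\eta=m^{-2}$. Almost surely the following hold for all sufficiently large $m$.
\begin{itemize}
\item[(i)] Every deformation cone that contains $P(\hat\bh)$ contains $P$.
\item[(ii)] Suppose that $P$ is full-dimensional and simple with $n$ facets. Then the least-squares estimator over $\cK(V)$ is unique and equals $P((A^{\mathsf T}A)^{-1}A^{\mathsf T}\by)$, where the $j$-th row of $A$ is the minimizer in \eqref{eq:dual} for $\hat\bh$ and $\bu_j$.
\end{itemize}
\end{corollary}
\begin{proof}
Fix $l$ such that, for each $i$, the cap of radius $2^{-l}$ about $\bv_i$ lies in $D_{1/2}(i)$. Almost surely each of these caps receives a positive limiting fraction of the directions. Condition on the directions. Theorem~\ref{thm:fixed} with $L=ln$ and the Borel--Cantelli lemma give $\hat\bh\to\bh^*$ and $P(\hat\bh)\to P$. The cones that do not contain $P$ are closed and finite in number. This proves (i).

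In (ii), $\bh^*$ is an interior point of $\cP(\Delta)$, and eventually so is $\hat\bh$. By complementary slackness, $[\bu_j]$ is then the unique minimizer in \eqref{eq:dual}, so it is the $j$-th row of $A$.

The coordinate functions $\bu\mapsto[\bu]_i$ of all fans span a finite-dimensional space of continuous functions on $\Sph$. This space contains $h_Q$ for all $Q\in\cK(V)$. Take a basis $\phi_1,\phi_2,\dots$ of it that is orthonormal in $L^2(\nu)$. By the strong law of large numbers, its empirical Gram matrix tends to the identity, and $\frac1m\sum_j\varepsilon_j\phi_a(\bu_j)\to0$ for each $a$.

If $Q$ fits the data at least as well as $P$, then $g=h_Q-h_P$ satisfies $\sum_jg(\bu_j)^2\le2\sum_j\varepsilon_jg(\bu_j)$. Hence $g\to0$ uniformly over all such $Q$. Eventually they all lie in a compact subset of the interior of $\cP(\Delta)$, where the objective is $\|A\bh-\by\|^2$. The functions $[\bu]_1,\dots,[\bu]_n$ are linearly independent, so $A$ eventually has rank $n$. The claim follows.
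\end{proof}

\section{Limitations}\label{sec:limits}

\subsection{Complexity}
Unless $\mathrm P=\mathrm{NP}$, least-squares fitting over $\cK(V)$ cannot be done efficiently for all data. We show this using the facet directions of \cite[Example~2.4]{DJ}, and we do not normalize vectors in this subsection.

\begin{proposition}\label{prop:hard}
Given integral $V$ and integral data, with $d$ part of the input, it is NP-hard to decide whether some $Q\in\cK(V)$ satisfies $h_Q(\bu_j)=y_j$ for all $j$.
\end{proposition}
\begin{proof}
Let $Q\subset\R^3$ have support vector $\bh$ with respect to
\[
(0,1,1),\quad(0,-1,1),\quad(1,0,1),\quad(-1,0,1),\quad(0,0,-1).
\]
Prescribe $h_Q(0,0,-1)=0$, $h_Q(0,0,1)=1$, and $h_Q(\pm1,\pm1,0)=3$ for all four choices of signs. Then $h_5=0$, and the slice of $Q$ at height $z\ge0$ is $[z-h_4,h_3-z]\times[z-h_2,h_1-z]$. The four horizontal measurements force $h_1=h_2=a$ and $h_3=h_4=3-a$, where $a=h_Q(0,1,0)$. The height of $Q$ is $\min(a,3-a)$. So there are exactly two solutions, $a=1$ and $a=2$.

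We reduce from positive 1-in-3 SAT, which is NP-complete~\cite{Sch}. An instance is a family of triples of Boolean variables, and one asks for an assignment that makes exactly one variable in each triple true. Place one copy of the construction above for each variable, in mutually orthogonal subspaces. Every member of $\cK(V)$ is then a product, and its support function is the sum of those of its factors. For each triple, prescribe the value $4$ in the direction that equals $(0,1,0)$ in its three subspaces and vanishes elsewhere. This says that exactly one of the three factors has $a=2$.
\end{proof}

\subsection{Convergence}
Theorem~\ref{thm:fixed} fails for $\theta=1$, even with a known fan and no noise. In \cite[Example~3.4]{DJ}, the six bisectors of the hexagonal fan meet every $D_1(i)$, yet a whole segment of polytopes produces the same data.

Next we show that the factor $\sqrt{n/m}$ in Theorem~\ref{thm:main} is necessary.

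\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. For $d\ge2$ and even $n\ge4d$ there is a set $V$ of size $n$ such that, for all large $m$, every estimator has $\E\,d_1(\hat P,P)\ge c\sqrt{n/m}$ for some uniform measurements of some $P\in\cK(V)$ satisfying \textup{(b)} with $\kappa=4\sqrt d$.
\end{proposition}
\begin{proof}
Put $k=n/2-d+2\ge n/4$. Let $V$ consist of equally spaced unit vectors $\bv_1,\dots,\bv_{2k}$ in the first coordinate plane, together with $\pm\mathbf e_3,\dots,\pm\mathbf e_d$. The polytope $P_\emptyset=P(\kappa^{-1}\one)\subseteq B/4$ is the product of a regular polygon and a cube. Let $\Delta$ be its normal fan.

For $I\subseteq\{2,4,\dots,2k\}$ and small $\beta>0$, the polytope $P_I=P(\kappa^{-1}\one+\beta\one_I)$ lies in $B/2$, satisfies (b), and has support function $h_{P_\emptyset}+\beta\sum_{i\in I}[\bu]_i$. The functions $[\bu]_i$ with $i\le 2k$ even depend only on $(u_1,u_2)$, and are positive on disjoint sectors of angle $2\pi/k$. In polar coordinates one finds
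\[
\int[\bu]_i\,d\nu\ge\frac1{Ck\sqrt d},\qquad\int[\bu]_i^2\,d\nu\le\frac C{kd}.
\]
Let $y\in\{-1,1\}$ have conditional mean $h_{P_I}(\bu)$. If $I$ and $I'$ differ in one element, the laws of the two samples have Kullback--Leibler divergence at most $Cm\beta^2/(kd)$. Take $\beta$ to be a small absolute multiple of $\sqrt{kd/m}$, which is admissible for large $m$. By Pinsker's inequality, these laws then have total variation distance at most $1/2$.

Now choose $I$ uniformly at random, as in Assouad's method \cite[Chapter~2]{Tsy}. Comparing the pairs $I,I'$ that differ in $i$ shows that the expected error on the $i$-th sector is at least $\frac\beta4\int[\bu]_i\,d\nu$. Summing over the $k$ sectors proves the claim.
\end{proof}

\section{Concluding remarks}
Knowledge of the normal fan is not needed to learn a polytope with fixed facet directions, and for uniform measurements the dimension is no computational obstacle either. Three questions remain open. We do not know how much of the factor $\kappa d\log^{3/2}m$ in Theorem~\ref{thm:main} is necessary for efficient algorithms. The residuals rely on the distribution of the directions being known, and it would be useful to have a substitute for unknown distributions. Finally, Proposition~\ref{prop:hard} uses growing dimension, so it does not settle the worst-case complexity of least-squares fitting for fixed $d\ge3$.

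\end{document}
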